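\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bH}{\beta_{\mathrm{H}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Conj}[Lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title[Generators of the Hilbert ideal]
{Generators of the Hilbert ideal\\ for finite groups in the modular case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a finite group and $V$ a $G$-module over an algebraically closed
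field of characteristic $p>0$. Let $\bH(G,V)$ be the least number $d$ such that
the Hilbert ideal of $V$ is generated in degrees at most $d$, and let $\bH(G)$
be the supremum over all $V$. Derksen and Kemper conjectured that
$\bH(G)\le|G|$. We disprove this in every positive characteristic. In fact
$\bH(G)=\infty$ whenever the Sylow $p$-subgroups of $G$ are neither cyclic nor
Klein four-groups, and the worst case then grows linearly with $\dim V$. For a
$p$-group $G$, we show that $\bH(G)$ is finite if and only if $G$ is cyclic or a
Klein four-group. We also show that $\bH(G)=\infty$ for every infinite linear
algebraic group, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The ideal generated by the invariants of positive degree has been a basic tool
of invariant theory since Hilbert used it to prove finite generation. It
defines the nullcone as a scheme, and its quotient is the ring of coinvariants.
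For a finite group whose order is invertible in the ground field, the invariant
ring, and hence this ideal, is generated in degrees at most the group order
\cite{FleischmannNoether,Fogarty}. In the modular case there is no bound for the
invariant ring which depends on the group alone \cite{Richman}. The group order
does still bound the degrees needed to separate orbits, and in particular to
define the nullcone as a set \cite[Corollary~3.9.14]{DerksenKemper}. It has long
been expected that the same is true for the ideal, and the purpose of this paper
is to show that it is not. We start with the notation.

Let $\kk$ be an algebraically closed field and $G$ a linear algebraic group over
$\kk$, which will usually be finite. By a $G$-module we mean a finite
dimensional rational representation $V$. The \emph{Hilbert ideal} $\HH_{G,V}$ is
the ideal of the polynomial ring $\kk[V]$ generated by all homogeneous
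invariants of positive degree. We write $\HH_{G,V}^{<d}$ for the ideal generated
by those of degrees $1,\ldots,d-1$, and set
\[
\bH(G,V):=\min\{d\ge0\mid \HH_{G,V}=\HH_{G,V}^{<d+1}\}.
\]
A homogeneous element of $\HH_{G,V}$ of degree at most $d$ lies in
$\HH_{G,V}^{<d+1}$, so allowing non-invariant generators would give the same
number. Further we put
\[
\bH(G):=\sup\{\bH(G,V)\mid V\text{ a $G$-module}\}.
\]
Let $\sigma(G,V)$ be the least $d$ such that $\HH_{G,V}^{<d+1}$ and $\HH_{G,V}$
have the same zero set, and let $\beta(G,V)$ be the least $d$ such that the
algebra $\kk[V]^{G}$ is generated in degrees at most $d$. With $\sigma(G)$ and
$\beta(G)$ the corresponding suprema, we have
\[
\sigma(G,V)\le\bH(G,V)\le\beta(G,V)
\quad\text{and}\quad
\sigma(G)\le\bH(G)\le\beta(G).
\]
For a finite group in the modular case, the results quoted above say that
$\sigma(G)\le|G|$ and $\beta(G)=\infty$. The following conjecture about the
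middle term dates from 2002.

\begin{Conj}[{Derksen and Kemper \cite[Conjecture~3.8.6(b)]{DerksenKemper}}]
\label{DKConj}
Every finite group $G$ satisfies $\bH(G)\le|G|$.
\end{Conj}

Fleischmann \cite{FleischmannSurvey} proved $\bH(G,V)\le|G|$ for direct summands
of permutation modules. The inequality is also known for indecomposable modules
of groups of prime order \cite{Sezer}, for dihedral groups of twice odd prime
order in characteristic two \cite{KohlsSezer}, and for modules of the Klein
four-group without free summands \cite{ElmerSezer}. Anwar
\cite{AnwarNoether,AnwarNorm} has recently refuted several conjectures of Wehlau
on algebra generators of modular invariant rings, but we know of no earlier
counterexample to Conjecture~\ref{DKConj}. Our main result shows that for most
groups in the modular case, no bound of any size exists:

\begin{Theorem}\label{Main}
Let $\kk$ have characteristic $p>0$, and let $G$ be a finite group whose Sylow
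$p$-subgroup $P$ is neither cyclic nor a Klein four-group. Then for every
$m\ge2$ there is a $G$-module $U$ with
\[
\dim U\le16\,(G:P)\,m\quad\text{and}\quad\bH(G,U)\ge m.
\]
In particular $\bH(G)=\infty$.
\end{Theorem}

Thus the conjecture already fails for the elementary abelian group of order
$p^{2}$ when $p$ is odd, and for each non-cyclic group of order $8$ when $p=2$.
Counterexamples exist over every field of positive characteristic, see
Remark~\ref{Fields}. Symonds \cite{Symonds} proved that
$\beta(G,V)\le(|G|-1)\dim V$ whenever $|G|>1$ and $\dim V>1$. Hence the rate of
growth in Theorem~\ref{Main} is best possible:

\begin{Corollary}
Let $G$ and $P$ be as in Theorem~\ref{Main}, and let $n\ge32\,(G:P)$. Then
\[
\left\lfloor\frac{n}{16\,(G:P)}\right\rfloor
\le\max\{\bH(G,V)\mid\dim V\le n\}\le(|G|-1)\,n.
\]
\end{Corollary}

Neither of the two exceptions in Theorem~\ref{Main} can be removed:

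\begin{Theorem}\label{Finite}
Let $\kk$ have characteristic $p>0$, and let $G$ be a finite group.
\begin{enumerate}
\item[(a)] If the Sylow $p$-subgroups of $G$ are cyclic, then $\bH(G)$ is finite.
\item[(b)] If $p=2$ and $G$ is a Klein four-group, then $\bH(G)=4$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
Let $G$ be a finite $p$-group and $\kk$ of characteristic $p$. Then $\bH(G)$ is
finite if and only if $G$ is cyclic or a Klein four-group.
\end{Corollary}

The proof of Theorem~\ref{Main} is modelled on an argument of Elmer and Kohls
\cite[Proposition~4.2]{ElmerKohls}, who show that $\sigma(G)=\infty$ if $G$
contains a non-trivial torus. They take an invariant of large degree which
exists for every group, because it comes from an identity map, and evaluate it
at a point built from weight vectors. The weights are chosen so that no
invariant of smaller positive degree can be non-zero at that point. This cannot
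work as it stands for a finite group, since $\sigma(G)\le|G|$. However, whether
a \emph{multilinear} invariant is needed to generate the Hilbert ideal depends
only on other multilinear invariants. We show that on suitable vectors, the
multilinear invariants of a $p$-group do obey a weight condition, with weights
in the additive group of $\kk$ (Corollary~\ref{Weights}). This condition takes
the place of the torus.

Elmer and Kohls also prove that if $\sigma(G)$ is finite, then $G$ is finite in
positive characteristic, and the identity component $G^{0}$ is unipotent in
characteristic zero \cite[Theorems~1.5 and~1.6]{ElmerKohls}. They observe that
in characteristic zero, the additive group $\Ga$ has $\sigma(\Ga)=2$. For the
Hilbert ideal there is no such exception:

\begin{Theorem}\label{Infinite}
Let $G$ be an infinite linear algebraic group over a field $\kk$ of any
characteristic. Then $\bH(G)=\infty$.
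\end{Theorem}

These results decide the finiteness of $\bH(G)$ for all linear algebraic groups
except one class, which we leave open: finite groups in characteristic two which
have a Klein four-group as a proper Sylow $2$-subgroup.

\section{General results on the $\bH$-number}\label{SecGeneral}

This section contains the criterion from which our unboundedness results follow.
The characteristic of $\kk$ is arbitrary.

\begin{Lemma}\label{Summand}
If $V'$ is a direct summand of the $G$-module $V$, then
$\bH(G,V')\le\bH(G,V)$.
\end{Lemma}

\begin{proof}
The restriction map $\kk[V]\to\kk[V']$ has a graded $G$-equivariant section, so
it maps the invariants of each degree onto the invariants of that degree.
Therefore it maps $\HH_{G,V}$ onto $\HH_{G,V'}$, and $\HH_{G,V}^{<d}$ onto
$\HH_{G,V'}^{<d}$ for every $d$.
\end{proof}

Let $m\ge2$, let $U_{1},\ldots,U_{m}$ be $G$-modules, and put
$U:=U_{1}\oplus\cdots\oplus U_{m}$. For a subset $S$ of $[m]:=\{1,\ldots,m\}$ we
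write $U_{S}:=\bigotimes_{i\in S}U_{i}$. The ring $\kk[U]$ is graded by
$\N_{0}^{m}$, and $G$ preserves this grading. The component of degree one in
$U_{i}$ for $i\in S$, and of degree zero in the other summands, is $U_{S}^{*}$.
Each $\phi\in U_{S}^{*}$ defines a contraction $U_{[m]}\to U_{[m]\setminus S}$.
We call a tensor $u\in U_{[m]}$ \emph{primitive} if it has the following two
properties.
\begin{enumerate}
\item[(P1)] There is an invariant $f\in(U_{[m]}^{*})^{G}$ with $f(u)\ne0$.
\item[(P2)] For each non-empty proper subset $S$ of $[m]$ and each
$\phi\in(U_{S}^{*})^{G}$, the contraction of $u$ with $\phi$ is zero.
\end{enumerate}

\begin{Prop}\label{Criterion}
If $U_{[m]}$ contains a primitive tensor $u$, then the invariant $f$ in
\textup{(P1)} does not lie in $\HH_{G,U}^{<m}$. In particular $\bH(G,U)\ge m$.
\end{Prop}

\begin{proof}
The ideal $\HH_{G,U}^{<m}$ is generated by multihomogeneous invariants. Its
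component of multidegree $(1,\ldots,1)$ is therefore spanned by products
$\phi a$, where $S$ is a non-empty proper subset of $[m]$,
$\phi\in(U_{S}^{*})^{G}$ and $a\in U_{[m]\setminus S}^{*}$. As a linear form on
$U_{[m]}$, the product $\phi a$ is the contraction with $\phi$ followed by $a$.
So it vanishes at $u$ by (P2), whereas $f$ does not. Since $f\in\HH_{G,U}$, we
get $\HH_{G,U}\ne\HH_{G,U}^{<m}$.
\end{proof}

The next lemma allows us to work with a small subquotient of $G$.

\begin{Lemma}\label{Induction}
Let $K$ be a closed subgroup of finite index in $G$, and $Q$ a quotient of $K$.
Let $U_{1},\ldots,U_{m}$ be $Q$-modules whose tensor product contains a
primitive tensor. Then the same holds for the $G$-modules
$\widetilde U_{i}:=\Ind_{K}^{G}U_{i}$.
\end{Lemma}

\begin{proof}
Let $u$ and $f$ be as in (P1) and (P2). The groups $K$ and $Q$ have the same
invariants on these modules, so $u$ is primitive for $K$. Write
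$\widetilde U_{i}=\bigoplus_{gK}g\otimes U_{i}$. The inclusions of the summands
$1\otimes U_{i}$, and the projections onto them, give $K$-homomorphisms
$\iota:U_{[m]}\to\widetilde U_{[m]}$ and $\pi:\widetilde U_{[m]}\to U_{[m]}$.
Here $\pi\iota$ is the identity, and $\pi g\iota=0$ for $g\notin K$. Hence the
$G$-invariant form $\sum_{gK}g\cdot(f\circ\pi)$ takes the value $f(u)\ne0$ at
$\iota(u)$. A $G$-invariant form on $\widetilde U_{S}$ restricts to a
$K$-invariant form on $U_{S}$, so $\iota(u)$ also inherits (P2) from $u$.
\end{proof}

As a first application we deal with infinite groups. The tensor used below is
borrowed from Stroh's classical theory of perpetuants, see \cite{KraftProcesi}.

\begin{proof}[Proof of Theorem~\ref{Infinite}]
We may assume that $\sigma(G)$ is finite. By the results of \cite{ElmerKohls}
quoted in the introduction, $\kk$ then has characteristic zero and $G^{0}$ is a
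non-trivial unipotent group. So $G^{0}$ has $\Ga$ as a quotient. By
Proposition~\ref{Criterion} and Lemma~\ref{Induction}, it is enough to find a
primitive tensor for $\Ga$ with $m$ factors, for each $m\ge2$.

Put $n:=2^{m}$, and let $a\in\Ga$ act on $U_{i}:=\kk[x_{i}]/(x_{i}^{n})$ as
multiplication by $\exp(ax_{i})$. Then $a$ acts on
$U_{S}=\kk[x_{i}:i\in S]/(x_{i}^{n}:i\in S)$ as multiplication by
$\exp(a\ell_{S})$, where $\ell_{S}:=\sum_{i\in S}x_{i}$. So a linear form on
$U_{S}$ is invariant if and only if it vanishes on the multiples of $\ell_{S}$.
Let $u\in U_{[m]}$ be the product of the $\ell_{S}$ over all non-empty proper
subsets $S$ of $[m]$. Then (P2) holds. In the polynomial ring this product is
not divisible by $\ell_{[m]}$. It is homogeneous of degree less than $n$, so it
is not divisible by $\ell_{[m]}$ in $U_{[m]}$ either. This gives (P1).
\end{proof}

\section{The $\bH$-number for non-cyclic Sylow subgroups}\label{SecMain}

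We now turn to Theorem~\ref{Main}. Our first task is to describe the modules on
which weights can be defined. Let $G$ be a finite group, and fix an element
$z\in G$. A \emph{framed module} is a $G$-module $E$ together with non-zero
vectors $b,t$ and a decomposition of vector spaces
\[
E=\kk b\oplus W\oplus\kk t
\]
such that the following hold.
\begin{enumerate}
\item[(F1)] The element $z$ fixes $\kk b\oplus W$ pointwise, and $zt=t+b$.
\item[(F2)] For each $g\in G$ there are $\psi_{g}\in W^{*}$ and $a_{g}\in W$ with
\[
gb=b,\qquad gw=w+\psi_{g}(w)b\quad(w\in W),\qquad gt\in t+a_{g}+\kk b.
\]
\end{enumerate}
Condition (F2) says that $G$ acts by block unitriangular matrices, so it need
only be checked on generators. For $g\in G$ we define a linear map
\[
\theta_{g}:W\to W,\qquad\theta_{g}(w):=\psi_{g}(w)\,a_{g}.
\]
We use the same letters $b,t,\psi_{g},a_{g},\theta_{g}$ for all framed modules.

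\begin{Lemma}\label{Dual}
The dual of a framed module $E$ is a framed module with middle summand $W^{*}$,
and $\theta_{g}(\xi)=-\xi\circ\theta_{g}$ for all $\xi\in W^{*}$ and $g\in G$.
\end{Lemma}

\begin{proof}
Let $E^{*}=\kk b^{*}\oplus W^{*}\oplus\kk t^{*}$ be the dual decomposition. From
$g^{-1}w=w-\psi_{g}(w)b$ and $g^{-1}t\in t-a_{g}+\kk b$ we obtain
\[
gt^{*}=t^{*},\qquad g\xi=\xi-\xi(a_{g})t^{*},\qquad
gb^{*}\in b^{*}-\psi_{g}+\kk t^{*}.
\]
Moreover $z$ fixes $\kk t^{*}\oplus W^{*}$ pointwise, and $zb^{*}=b^{*}-t^{*}$.
So $E^{*}$ is framed, with $-t^{*}$ in the role of $b$ and $b^{*}$ in the role
of $t$. For this framing,
$\theta_{g}(\xi)=\xi(a_{g})(-\psi_{g})=-\xi\circ\theta_{g}$.
\end{proof}

Everything rests on the following identity. The first step of its proof is a
multilinear version of the observation of Nagata and Miyata that an invariant
which is non-zero at a fixed point can be used to produce a linear one, see
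\cite[Proposition~2.1]{ElmerKohls}.

\begin{Prop}\label{Key}
Let $E_{1},\ldots,E_{d}$ be framed modules with middle summands
$W_{1},\ldots,W_{d}$, and let $\phi:E_{1}\times\cdots\times E_{d}\to\kk$ be a
$G$-invariant multilinear form. Then for all $g\in G$ and $w_{i}\in W_{i}$,
\[
\sum_{j=1}^{d}\phi(w_{1},\ldots,w_{j-1},\theta_{g}(w_{j}),w_{j+1},\ldots,w_{d})=0.
\]
\end{Prop}

\begin{proof}
We first note that
\begin{equation}\label{EqVanish}
\phi(v_{1},\ldots,v_{d})=0\quad
\text{if all $v_{i}$ are fixed by $z$ and some $v_{j}$ equals $b$.}
\end{equation}
Indeed, replace $v_{j}$ by $t$ and apply $z$. Only the $j$th argument changes,
and it changes by $b$, so \eqref{EqVanish} follows from the invariance of
$\phi$.

For $j\in S\subseteq[d]$, let $\langle j,S\rangle$ denote the value of $\phi$ on
the tuple which has $t$ in position $j$, has $b$ in the other positions of $S$,
and has $w_{i}$ in each position $i\notin S$. Let $i,j$ be distinct elements of
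$S$. Apply $z$ to the tuple which has $t$ in both positions $i$ and $j$, and is
otherwise as just described. Invariance shows that
$\langle i,S\rangle+\langle j,S\rangle$ is minus the value of $\phi$ on the
tuple with $b$ in all positions of $S$. By \eqref{EqVanish} we get
$\langle i,S\rangle=-\langle j,S\rangle$. Running through the elements of $S$ in
increasing order gives
\begin{equation}\label{EqSign}
\langle\min S,S\rangle=(-1)^{|S|-1}\langle\max S,S\rangle
\quad\text{for all non-empty }S\subseteq[d].
\end{equation}

Now put $c_{i}:=\psi_{g}(w_{i})$ and $c_{S}:=\prod_{i\in S}c_{i}$, so that
$g^{\pm1}w_{i}=w_{i}\pm c_{i}b$. For each $j$, invariance under $g$ gives
\begin{multline*}
c_{j}\,\phi(g^{-1}w_{1},\ldots,g^{-1}w_{j-1},t,w_{j+1},\ldots,w_{d})\\
=c_{j}\,\phi(w_{1},\ldots,w_{j-1},gt,gw_{j+1},\ldots,gw_{d}).
\end{multline*}
We expand both sides, writing $gt=t+a_{g}+\gamma b$ with $\gamma\in\kk$. Among
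the terms on the right which do not contain $t$, all those containing $b$ vanish
by \eqref{EqVanish}. As $c_{j}a_{g}=\theta_{g}(w_{j})$, we are left with
\[
\sum_{\max S=j}(-1)^{|S|-1}c_{S}\langle j,S\rangle
=\sum_{\min S=j}c_{S}\langle j,S\rangle
+\phi(w_{1},\ldots,\theta_{g}(w_{j}),\ldots,w_{d}).
\]
Add these equations for $j=1,\ldots,d$. Each non-empty subset $S$ of $[d]$ then
contributes once to each side, and by \eqref{EqSign} its two contributions are
equal. Cancelling them proves the proposition.
\end{proof}

Fix elements $g_{1},\ldots,g_{r}\in G$, and on the middle summand of every
framed module put
\[
\theta:=\theta_{g_{1}}+\cdots+\theta_{g_{r}}.
\]
We say that $w\in W$ has \emph{weight} $\lambda\in\kk$ if it lies in the
generalised eigenspace $W^{\lambda}$ of $\theta$ for $\lambda$.

\begin{Corollary}\label{Weights}
In the situation of Proposition~\ref{Key}, suppose that $w_{i}$ has weight
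$\lambda_{i}$ for each $i$. If $\lambda_{1}+\cdots+\lambda_{d}\ne0$, then
$\phi(w_{1},\ldots,w_{d})=0$.
\end{Corollary}

\begin{proof}
Consider the operator
$\Theta:=\sum_{j}1\otimes\cdots\otimes\theta\otimes\cdots\otimes1$ on
$W_{1}^{\lambda_{1}}\otimes\cdots\otimes W_{d}^{\lambda_{d}}$. It is the sum of
the scalar $\lambda_{1}+\cdots+\lambda_{d}$ and of commuting nilpotent
operators, so it is invertible. By Proposition~\ref{Key}, $\phi$ vanishes on its
image.
\end{proof}

To make use of this we need many different weights. These are available for the
following groups.

\begin{Prop}\label{Modules}
Let $\kk$ have characteristic $p>0$, and suppose that either
\begin{enumerate}
\item[(a)] $p$ is odd and $G$ is elementary abelian of order $p^{2}$, or
\item[(b)] $p=2$, and $G$ has a central subgroup of order $2$ whose quotient is
a Klein four-group.
\end{enumerate}
Then $z,g_{1},\ldots,g_{r}\in G$ can be chosen such that every $\lambda\in\kk$
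is an eigenvalue of $\theta$ on some framed module of dimension at most $4$.
\end{Prop}

\begin{proof}
(a) Let $r=1$ and $G=\langle z\rangle\times\langle g_{1}\rangle$. On a space
with basis $b,w,t$, let
\begin{equation}\label{EqOdd}
z\mapsto\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
g_{1}\mapsto\begin{pmatrix}1&1&0\\0&1&\lambda\\0&0&1\end{pmatrix}.
\end{equation}
These matrices commute, and they have order $p$ because $p\ge3$. So they define
a framed module with $W=\kk w$. We have $\psi_{g_{1}}(w)=1$ and
$a_{g_{1}}=\lambda w$, hence $\theta(w)=\lambda w$.

(b) Let $z$ generate the given central subgroup, let $r=2$, and let
$g_{1},g_{2}$ lift generators of the quotient. For suitable
$e,e_{1},e_{2}\in\{0,1\}$, the group $G$ is defined by the relations
\[
z^{2}=1,\qquad zg_{i}=g_{i}z,\qquad g_{i}^{2}=z^{e_{i}},\qquad
g_{1}g_{2}=z^{e}g_{2}g_{1},
\]
since these relations define a group of order at most $8$. Let $c\in\kk$. On a
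space with basis $b,w_{1},w_{2},t$, define linear maps $x_{0},x_{1},x_{2}$ by
the table
\[
\begin{array}{c|cccc}
 & b & w_{1} & w_{2} & t\\ \hline
x_{0} & 0 & 0 & 0 & b\\
x_{1} & 0 & e_{1}b & cb & w_{1}\\
x_{2} & 0 & (c+e)b & e_{2}b & w_{2}
\end{array}
\]
of images of the basis vectors. The product of $x_{0}$ with any of these three
maps, in either order, is zero. Further $x_{i}^{2}=e_{i}x_{0}$ for $i=1,2$, and
$x_{1}x_{2}+x_{2}x_{1}=ex_{0}$. Therefore $z\mapsto1+x_{0}$ and
$g_{i}\mapsto1+x_{i}$ respect the relations of $G$, and we obtain a framed
module with $W=\langle w_{1},w_{2}\rangle$. Here
\[
\theta(w_{1})=e_{1}w_{1}+(c+e)w_{2},\qquad\theta(w_{2})=cw_{1}+e_{2}w_{2}.
\]
So $\lambda$ is an eigenvalue of $\theta$ if
$c(c+e)=(\lambda+e_{1})(\lambda+e_{2})$. Such a $c$ exists because $\kk$ is
algebraically closed.
\end{proof}

We can now run the argument of \cite[Proposition~4.2]{ElmerKohls}. In place of
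the identity map of a symmetric power we use the trace of a product, which keeps
the dimension linear in $m$.

\begin{Prop}\label{Trace}
Let $G$ be as in Proposition~\ref{Modules}, and let $m\ge2$. Then there are
$G$-modules $U_{1},\ldots,U_{m}$, each of dimension at most $16$, whose tensor
product contains a primitive tensor.
\end{Prop}

\begin{proof}
Choose $\lambda_{1},\ldots,\lambda_{m}\in\overline{\FF}_{p}\subseteq\kk$
linearly independent over $\FF_{p}$. Indices are read modulo $m$. By
Proposition~\ref{Modules} there are framed modules $E_{i}$ of dimension at most
$4$ with non-zero vectors $w_{i}\in W_{i}$ of weight $\lambda_{i}$. Choose
$\xi_{i}\in W_{i}^{*}$ with $\xi_{i}(w_{i})=1$ which vanishes on
$W_{i}^{\mu}$ for all $\mu\ne\lambda_{i}$. By Lemma~\ref{Dual}, the vector
$\xi_{i}$ has weight $-\lambda_{i}$ in the framed module $E_{i}^{*}$. Set
\[
U_{i}:=E_{i}\otimes E_{i+1}^{*}=\Hom_{\kk}(E_{i+1},E_{i}),\qquad
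u_{i}:=w_{i}\otimes\xi_{i+1}\in U_{i}.
\]
We show that $u:=u_{1}\otimes\cdots\otimes u_{m}$ is primitive.

The function
\[
f(X_{1},\ldots,X_{m}):=\tr(X_{1}X_{2}\cdots X_{m}),\qquad X_{i}\in U_{i},
\]
is a multilinear invariant, and $f(u)=\prod_{i}\xi_{i}(w_{i})=1$. This is (P1).

For (P2), let $S$ be a non-empty proper subset of $[m]$ and
$\phi\in(U_{S}^{*})^{G}$. It suffices to show that $\phi$ vanishes on
$\bigotimes_{i\in S}u_{i}$. We regard $\phi$ as an invariant multilinear form on
the $2|S|$ framed modules $E_{i}$ and $E_{i+1}^{*}$, for $i\in S$. It is to be
evaluated on the vectors $w_{i}$ and $\xi_{i+1}$, whose weights add up to
\[
\sum_{i\in S}(\lambda_{i}-\lambda_{i+1}).
\]
There is an index $j\in S$ with $j-1\notin S$, and $\lambda_{j}$ has coefficient
$1$ in this sum. By linear independence the sum is non-zero, so
Corollary~\ref{Weights} gives the required vanishing.
\end{proof}

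\begin{proof}[Proof of Theorem~\ref{Main}]
Since $P$ is not cyclic, it has a normal subgroup $N$ such that $P/N$ is
elementary abelian of order $p^{2}$. If $p$ is odd, put $Q:=P/N$. If $p=2$, then
$N$ is non-trivial by hypothesis, so it has a subgroup $N'$ of index $2$ which
is normal in $P$. In this case put $Q:=P/N'$, and note that $N/N'$ is central in
$Q$. In both cases Proposition~\ref{Trace} applies to $Q$, and provides modules
$U_{1},\ldots,U_{m}$. The $G$-module
$U:=\bigoplus_{i=1}^{m}\Ind_{P}^{G}U_{i}$ has dimension at most $16\,(G:P)\,m$.
By Lemma~\ref{Induction} and Proposition~\ref{Criterion}, $\bH(G,U)\ge m$.
\end{proof}

\begin{rem}\label{Fields}
The module $U$ is obtained by extension of scalars from a module $U_{0}$ over a
finite field. Regard $U_{0}$ as a module over $\FF_{p}$. Then $U$ is a direct
summand of $\kk\otimes_{\FF_{p}}U_{0}$. The number $\bH(G,V)$ can be defined
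over any field, and it is unchanged by field extensions. So Lemma~\ref{Summand}
shows that for the groups in Theorem~\ref{Main}, it is unbounded over $\FF_{p}$,
and hence over every field of characteristic $p$. By the same lemma, we may add
a regular summand to make the modules faithful.
\end{rem}

\begin{rem}
Consider the ideal of $\kk[V\times V]$ generated by the functions $f(v)-f(v')$
with $f\in\kk[V]^{G}$. For finite $G$, the invariants of degree at most $|G|$
define its zero set, since they separate orbits. Setting $v'=0$ maps this ideal
onto $\HH_{G,V}$. So for the groups in Theorem~\ref{Main}, the degrees of its
generators are unbounded as well.
\end{rem}

\section{Groups with finite $\bH$-number}\label{SecFinite}

It remains to prove Theorem~\ref{Finite}. Part (a) combines two known results.
The first is Higman's theorem \cite{Higman} that a finite group with cyclic
Sylow $p$-subgroups has only finitely many indecomposable modules in
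characteristic $p$, up to isomorphism. The second is the following.

\begin{Prop}[Cohen \cite{Cohen}, Hillar and Sullivant \cite{HillarSullivant}]
\label{CohenThm}
Fix $s\in\N$, and let the permutations of $\N$ act on
$A=\kk[x_{ij}:1\le i\le s,\ j\in\N]$ through the second index. Then every ideal
of $A$ which is stable under this action is generated by finitely many orbits.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{Finite}(a)]
Let $V_{0}$ be the direct sum of one copy of each indecomposable $G$-module. The
ring $A:=\bigcup_{n}\kk[V_{0}^{n}]$ has the form considered in
Proposition~\ref{CohenThm}, with $s=\dim V_{0}$, and the permutations of $\N$
commute with the action of $G$. So the ideal $\HH$ of $A$ generated by all
homogeneous invariants of positive degree is generated by finitely many orbits.
For some $d$, representatives of these orbits lie in the ideal generated by the
homogeneous invariants of degrees $1,\ldots,d$. That ideal is stable under
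permutations, so it equals $\HH$. Setting $x_{ij}=0$ for $j>n$ now gives
$\bH(G,V_{0}^{n})\le d$ for all $n$. Every $G$-module is a direct summand of
some $V_{0}^{n}$, so $\bH(G)\le d$ by Lemma~\ref{Summand}.
\end{proof}

For part (b) we combine the known cases of free modules and of modules without
free summands. We need two lemmas. The first is a special case of Fleischmann's
result \cite{FleischmannSurvey}. We include its short proof, which uses Benson's
identity from \cite{Fogarty}.

\begin{Lemma}\label{Permutation}
Let $G$ be a finite group and $V$ a permutation module. Then every homogeneous
invariant $f$ of degree $d>|G|$ lies in $\HH_{G,V}^{<d}$.
\end{Lemma}

\begin{proof}
We may assume that $f=\sum_{j=1}^{n}g_{j}\mu$, where $\mu$ is a monomial with
stabiliser $K$ and $g_{1},\ldots,g_{n}$ represent the left cosets of $K$. The
monomial $\mu$ is a product of $K$-orbit products of variables, each of degree
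at most $|K|$. Since $d>n|K|$, we can write $\mu=\mu_{0}\mu_{1}\cdots\mu_{n}$
with non-constant $K$-invariant monomials $\mu_{i}$. We have
\[
\sum_{j=1}^{n}(g_{j}\mu_{0})\prod_{i=1}^{n}(g_{j}\mu_{i}-g_{i}\mu_{i})=0,
\]
because every summand has a zero factor. On expanding, this expresses $f$ as a
$\kk[V]$-linear combination of the invariants
$\sum_{j}g_{j}(\mu_{0}\prod_{i\in S}\mu_{i})$, where $S$ runs through the proper
subsets of $[n]$. These have positive degree less than $d$.
\end{proof}

Let $Y$ be a subspace of $V^{G}$, with a chosen basis. For a homogeneous
invariant $f$ of degree $d$, write
\begin{equation}\label{EqTaylor}
f(v+y)=\sum_{\alpha}f_{\alpha}(v)\,y^{\alpha}\qquad(v\in V,\ y\in Y),
\end{equation}
where $y^{\alpha}$ runs through the monomials in the coordinates of $y$.
Translation by $y$ commutes with $G$, so $f_{\alpha}$ is a homogeneous invariant
of degree $d-|\alpha|$. Derivatives in the direction of fixed points were
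applied to the Hilbert ideal by Elmer and Sezer \cite{ElmerSezer}. The next
lemma is a form of the standard description of the graded Hopf subalgebras of a
polynomial ring.

\begin{Lemma}\label{Restriction}
Let $G$ be a finite $p$-group, $\kk$ of characteristic $p$, and $Y$ a subspace
of $V^{G}$. Then the image $R$ of $\kk[V]^{G}$ in $\kk[Y]$ is generated as an
algebra in degrees at most $|G|$.
\end{Lemma}

\begin{proof}
The sets $L_{e}:=\{\ell\in Y^{*}\mid\ell^{p^{e}}\in R\}$ form an increasing
chain of subspaces. For $\ell\in V^{*}$, the invariant $\prod_{g\in G}g\ell$
restricts to $(\ell|_{Y})^{|G|}$, so $L_{e}=Y^{*}$ when $p^{e}=|G|$. Choose
coordinates $y_{1},\ldots,y_{s}$ on $Y$ such that each $L_{e}$ is spanned by
some of them. Let $q_{i}\le|G|$ be the least power of $p$ with
$y_{i}^{q_{i}}\in R$, and put $R':=\kk[y_{1}^{q_{1}},\ldots,y_{s}^{q_{s}}]$.
Then $R'\subseteq R$, and $R'$ contains every element of $R$ of the form
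$\ell^{p^{e}}$ with $\ell$ linear.

Suppose $R'\ne R$, and take a homogeneous $h\in R\setminus R'$ of least degree.
We may assume that no monomial of $h$ lies in $R'$. Restricting
\eqref{EqTaylor} to $v\in Y$ shows that $R$ is stable under the operators
$y^{\gamma}\mapsto\binom{\gamma}{\alpha}y^{\gamma-\alpha}$. For $\alpha\ne0$
these send $h$ into $R'$, which is spanned by monomials. Hence, if $y^{\gamma}$
occurs in $h$, then $y^{\gamma-\alpha}\in R'$ whenever $\alpha\ne0$ and
$\binom{\gamma}{\alpha}\ne0$ in $\kk$.

If $y^{\gamma}$ is not of the form $y_{i}^{p^{e}}$, there is an
$\alpha\notin\{0,\gamma\}$ with
$\binom{\gamma}{\alpha}=\binom{\gamma}{\gamma-\alpha}\ne0$. Then both
$y^{\alpha}$ and $y^{\gamma-\alpha}$ lie in $R'$, so $y^{\gamma}\in R'$, which
we excluded. Therefore $h=\sum_{i}c_{i}y_{i}^{p^{e}}$ for some $e$ and some
$c_{i}\in\kk$. This is the $p^{e}$th power of a linear form, so $h\in R'$, a
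contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Finite}(b)]
On the regular module, a homogeneous invariant of positive degree which is
non-zero at a fixed point has degree at least $4$
\cite[Lemma~3.2]{ElmerKohls}. So $\bH(G)\ge\sigma(G)\ge4$.

For the upper bound, write a given module as $V=F\oplus V'$, where $F$ is free
and $V'$ has no non-zero free summand. Let $J$ be the radical of $\kk G$. Then
$J^{2}$ is the socle of $\kk G$ and has dimension one. A vector not killed by
$J^{2}$ therefore generates a free submodule, and such a submodule is a direct
summand. So $J^{2}V'=0$. Putting $Y:=(V')^{G}$, we see that $G$ acts trivially
on $V'/Y$. Choose a vector space complement $X$ of $Y$ in $V'$, and write
elements of $V=F\oplus X\oplus Y$ as triples $(a,x,y)$. The coordinates of $x$
are then linear invariants.

Let $f$ be a homogeneous invariant of degree $d>4$, and put
$I:=\HH_{G,V}^{<d}$. We have to show that $f\in I$. By Lemma~\ref{Restriction},
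$f$ agrees on $Y$ with a polynomial in invariants of degrees at most $4$, which
we may take to be homogeneous of degree $d$. That polynomial lies in $I$, so
after subtracting it we may assume $f|_{Y}=0$. In \eqref{EqTaylor} we then have
$f_{\alpha}=0$ for $|\alpha|=d$, and hence $f_{\alpha}\in I$ for all
$\alpha\ne0$. Translating $(a,x,y)$ by $-y$ gives
\[
f(a,x,y)\equiv f(a,x,0)\equiv f(a,0,0)\pmod I,
\]
where the second congruence holds because the coordinates of $x$ lie in $I$.
Finally, $f(a,0,0)$ is the pull-back of the invariant $f|_{F}$ under the
equivariant projection $V\to F$. It lies in $I$ by Lemma~\ref{Permutation}.
\end{proof}

The proof of Theorem~\ref{Finite}(a) gives no explicit bound, and we do not know
whether $\bH(G)\le|G|$ for all groups with cyclic Sylow $p$-subgroups. Our last
example writes out a counterexample to Conjecture~\ref{DKConj} in terms of
matrices.

\begin{eg}
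Let $\kk$ have characteristic $3$, and let $G=\langle z,g_{1}\rangle$ be
elementary abelian of order $9$. Let $\lambda_{1},\ldots,\lambda_{10}$ be a
basis of $\FF_{3^{10}}$ over $\FF_{3}$. Write $\rho_{i}$ for the representation
\eqref{EqOdd} with $\lambda=\lambda_{i}$, and put $\rho_{11}:=\rho_{1}$. Let $G$
act on the $90$-dimensional space $U$ of tuples $(X_{1},\ldots,X_{10})$ of
$3\times3$ matrices by
\[
X_{i}\mapsto\rho_{i}(g)\,X_{i}\,\rho_{i+1}(g)^{-1}.
\]
Consider the point of $U$ at which every $X_{i}$ is the diagonal matrix with
entries $0,1,0$. The invariant $\tr(X_{1}X_{2}\cdots X_{10})$ equals $1$ there.
By the proof of Proposition~\ref{Trace}, every invariant which is multilinear in
a non-empty proper subset of the matrices vanishes there. So this trace does not
lie in the ideal generated by the homogeneous invariants of degrees
$1,\ldots,9$, and $\bH(G,U)\ge10>|G|$.
\end{eg}

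\begin{thebibliography}{99}

\bibitem{AnwarNoether}
M.~F. Anwar, \emph{Counterexamples to conjectures of Wehlau on Noether numbers},
arXiv:2607.18585, 2026.

\bibitem{AnwarNorm}
M.~F. Anwar, \emph{Counterexamples to norm conjectures of Wehlau in modular
invariant theory}, arXiv:2607.23857, 2026.

\bibitem{Cohen}
D.~E. Cohen, \emph{Closure relations, Buchberger's algorithm, and polynomials in
infinitely many variables}, Computation theory and logic, Lecture Notes in
Comput. Sci. 270, Springer, 1987, 78--87.

\bibitem{DerksenKemper}
H.~Derksen and G.~Kemper, \emph{Computational invariant theory}, Encyclopaedia
of Mathematical Sciences 130, Springer, 2002.

\bibitem{ElmerKohls}
J.~Elmer and M.~Kohls, \emph{Zero-separating invariants for linear algebraic
groups}, Proc. Edinb. Math. Soc. 59 (2016), 911--924. Numbering as in the arXiv
version of February 2014.

\bibitem{ElmerSezer}
J.~Elmer and M.~Sezer, \emph{Locally finite derivations and modular
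coinvariants}, Q. J. Math. 69 (2018), 1053--1062.

\bibitem{FleischmannNoether}
P.~Fleischmann, \emph{The Noether bound in invariant theory of finite groups},
Adv. Math. 156 (2000), 23--32.

\bibitem{FleischmannSurvey}
P.~Fleischmann, \emph{On invariant theory of finite groups}, Invariant theory in
all characteristics, CRM Proc. Lecture Notes 35, Amer. Math. Soc., 2004, 43--69.

\bibitem{Fogarty}
J.~Fogarty, \emph{On Noether's bound for polynomial invariants of a finite
group}, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.

\bibitem{Higman}
D.~G. Higman, \emph{Indecomposable representations at characteristic $p$}, Duke
Math. J. 21 (1954), 377--381.

\bibitem{HillarSullivant}
C.~J. Hillar and S.~Sullivant, \emph{Finite Gr\"obner bases in infinite
dimensional polynomial rings and applications}, Adv. Math. 229 (2012), 1--25.

\bibitem{KohlsSezer}
M.~Kohls and M.~Sezer, \emph{Gr\"obner bases for the Hilbert ideal and
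coinvariants of the dihedral group $D_{2p}$}, Math. Nachr. 285 (2012),
1974--1980.

\bibitem{KraftProcesi}
H.~Kraft and C.~Procesi, \emph{Perpetuants: a lost treasure}, Int. Math. Res.
Not. 2021, no.~5, 3597--3632.

\bibitem{Richman}
D.~R. Richman, \emph{Invariants of finite groups over fields of characteristic
$p$}, Adv. Math. 124 (1996), 25--48.

\bibitem{Sezer}
M.~Sezer, \emph{A note on the Hilbert ideals of a cyclic group of prime order},
J. Algebra 318 (2007), 372--376.

\bibitem{Symonds}
P.~Symonds, \emph{On the Castelnuovo--Mumford regularity of rings of polynomial
invariants}, Ann. of Math. 174 (2011), 499--517.

\end{thebibliography}

\end{document}
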